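\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{unthm}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\t{{\mathfrak t}}
\def\R{{\mathbb R}}

\numberwithin{equation}{section}

\begin{document}
\title[Otto's restriction theorem]{A short proof of Otto's restriction theorem for the moment map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a torus act on a connected symplectic manifold $M$ with a moment map $\Phi$ that is proper onto its image in a convex open set. Otto showed that two local conditions on a closed submanifold $Q$ force $\Phi(Q)=\Phi(M)$. We give a short proof, in which one application of Baire's theorem replaces the analysis of local moment cones, walls and chambers. The argument also covers a class of non-proper moment maps.
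\end{abstract}
\maketitle

\section{Introduction}

Let a torus $T$ act on a connected symplectic manifold $(M,\omega)$ with moment map $\Phi:M\rightarrow \t^*$. If $M$ is compact, then $\Phi(M)$ is a convex polytope, by the theorem of Atiyah \cite{A} and Guillemin-Sternberg \cite{GS}. Duistermaat \cite{D} discovered that a much smaller subset of $M$ can fill out the same polytope: if an antisymplectic involution preserves $\Phi$, then every component of its fixed point set is mapped onto $\Phi(M)$.

Kr\"otz and Otto \cite{KO} extended this to certain involutions which are not antisymplectic, and Sleewaegen \cite{Sl} to closed submanifolds subject to conditions on first and second derivatives. Otto \cite{O} then found a common generalization in which $M$ may be noncompact, and applied it to van den Ban's convexity theorem \cite{V}. To state his result we write $\Phi_X(p)=\Phi(p)(X)$ for $X\in\t$, and $\t_p$ for the Lie algebra of the stabilizer of $p$. As in \cite[Section 2]{O}, the action is normalized so that $\Phi(M)$ has nonempty interior (see Remark \ref{normal}).

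\begin{unthm}[Otto]
Suppose that $\Phi$ is proper as a map into a convex open set $\rho\subseteq\t^*$. Let $Q\subseteq M$ be a nonempty closed submanifold with the following properties at every $q\in Q$.
\begin{align*}
(A) & \quad \text{If $D\Phi(q)$ is surjective, then so is $D\Phi|_Q(q)$.} \\
(B) & \quad \text{If $X\in\t_q$ and $\Phi_X|_Q$ has a local maximum at $q$, then so has $\Phi_X$.}
\end{align*}
Then $\Phi(Q)=\Phi(M)$.
\end{unthm}

Local maxima are not required to be strict. Condition (B) is the contrapositive of the wording in \cite{O}.

The proof in \cite{O}, the only one we know of in this generality, covers each fiber of $\Phi$ by normal form charts and compares their moment cones. It then describes the critical values by walls and chambers, shows that regular points are dense in $Q$, and crosses the walls one at a time. None of these steps is needed here. We look only at the boundary of $\Phi(Q)$ in $\Phi(M)$. By (A) it is covered by countably many closed sets, each contained in a hyperplane. By Baire's theorem it lies in a single one of them near one of its points, and this contradicts (B). The only global input is the one used in \cite{O}, namely the theorem of \cite{LMTW} that $\Phi$ has convex image and connected fibers.

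The plan of producing a local maximum of some $\Phi_X$ from a boundary point of $\Phi(Q)$ is that of \cite{D} and \cite[Section 3]{KO}. The use of (B) to pass from one side of a hyperplane to the other comes from \cite[Lemma 2.5]{O}. What we add is the choice of the boundary point by a category argument, a device familiar from real analysis.

Section \ref{main} contains the complete proof. In Section \ref{invol} we recover Otto's corollary on involutions. In Section \ref{nonproper} we give a partial answer to his question about non-proper moment maps.

\section{The main result}\label{main}

In this section $M$ is connected, $\Phi$ is proper as a map into a convex open set $\rho\subseteq\t^*$, and $\Phi(M)$ has nonempty interior. Manifolds are second countable. We use three standard facts.

\begin{enumerate}
\item[(F1)] The image $\Phi(M)$ is convex and the fibers of $\Phi$ are connected \cite[Theorem 4.2]{LMTW}.
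\item[(F2)] The map $\Phi:M\rightarrow\rho$ is closed, as is every proper map into a locally compact Hausdorff space.
\item[(F3)] A point $p$ is critical for $\Phi_X$ if and only if $X\in\t_p$. In that case $\Phi_X-\Phi_X(p)$ is a quadratic form in suitable coordinates centered at $p$.
\end{enumerate}

The first half of (F3) is immediate from the definition of a moment map. The second half is the equivariant Darboux theorem for the stabilizer of $p$, which makes $\omega$ constant and the flow of $X$ linear near $p$ (see \cite{GS}).

We note two consequences of (F3). First, $D\Phi(p)$ is surjective if and only if $\t_p=0$. Second, each $\Phi_X$ has only countably many critical values, because countably many of the charts in (F3) cover its critical set and each chart contributes one value.

\begin{remark}\label{normal}
The assumption on the interior of $\Phi(M)$ is a normalization. Let $T_0$ be the identity component of the kernel of the action. Its Lie algebra consists of the $X$ for which $\Phi_X$ is constant. Hence a translate of $\Phi$ is a moment map for $T/T_0$ whose convex image lies in no hyperplane. Properness and (B) are unaffected, and (A) is to be read for $T/T_0$. This reading is necessary. If $S^1\times S^1$ rotates $S^2$ through its first factor, then (A) for the full torus is vacuous, and a single point of the equator satisfies (B).
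\end{remark}

The following lemma does not involve $Q$ and is well known. For compact $M$ it goes back to \cite{A,GS}, and in general it follows from the openness of $\Phi$ onto its image \cite[Theorem 30]{BK}. We derive it directly from (F1)--(F3).

\begin{lemma}\label{max}
Every local maximum of $\Phi_X:M\rightarrow\R$ is a global maximum.
\end{lemma}
\begin{proof}
Let $\Phi_X$ have a local maximum at $q$. Let $U$ be the interior of the set $\{\Phi_X\leq\Phi_X(q)\}$, and let $Z$ be the fiber of $\Phi$ through $q$. Then $U\cap Z$ is the set of points of $Z$ at which $\Phi_X$ has a local maximum. It contains $q$ and is open in $Z$. It is also closed in $Z$. Indeed, a limit $p$ of such points is critical, and the quadratic form given by (F3) at $p$ has a local maximum somewhere, so it is negative semidefinite. Since $Z$ is connected, $Z\subseteq U$.

Thus $\Phi(M\setminus U)$, which is closed in $\rho$, does not contain $\Phi(q)$. It follows that the linear function $\xi\mapsto\xi(X)$ on $\Phi(M)$ has a local maximum at $\Phi(q)$. Since $\Phi(M)$ is convex, this maximum is global.
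\end{proof}

\begin{theorem}\label{global}
If a nonempty closed submanifold $Q\subseteq M$ satisfies (A) and (B), then $\Phi(Q)=\Phi(M)$.
\end{theorem}
\begin{proof}
Put $P=\Phi(M)$ and $S=\Phi(Q)$. Both sets are closed in $\rho$. Suppose that $S\neq P$. As $P$ is connected, the boundary
\[ E=S\cap\overline{P\setminus S} \]
of $S$ in $P$ is nonempty. It is closed in $\rho$, hence locally compact.

Let $q\in Q$ with $\Phi(q)\in E$. Then $\t_q\neq0$, for otherwise (A) would make $S$ a neighborhood of $\Phi(q)$ in $\t^*$. Being the Lie algebra of a subtorus, $\t_q$ contains a nonzero element of the lattice $\Lambda=\ker(\exp:\t\rightarrow T)$. Therefore $E$ is covered by the images of the closed sets
\[ Q_{X,c}=\{q\in Q : X\in\t_q,\ \Phi_X(q)=c\}, \]
where $X\in\Lambda\setminus\{0\}$ and $c$ is a critical value of $\Phi_X$. These images are countably many and closed in $\rho$. By Baire's theorem one of them contains a nonempty open subset of $E$. So there are $X$, $c$ and an open ball $B\subseteq\t^*$ with
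\begin{equation}\label{baire}
\emptyset\neq E\cap B\subseteq\Phi(Q_{X,c})\subseteq H, \qquad\text{where } H=\{\xi\in\t^*:\xi(X)=c\}.
\end{equation}

Since $B$ meets $E$, the set $B\cap(P\setminus S)$ is nonempty and open in $P$. It contains a point $\eta\notin H$, because $P$ is convex and not contained in $H$. Replacing $(X,c)$ by $(-X,-c)$ if necessary, we may assume $\eta(X)>c$. The set
\[ \{\xi\in P\cap B:\xi(X)>c\} \]
is convex, hence connected. It contains $\eta\notin S$, and by (\ref{baire}) it misses the boundary $E$. So it misses $S$. In other words,
\[ \Phi_X\leq c \quad\text{on}\quad Q\cap\Phi^{-1}(B). \]

By (\ref{baire}) there is a point $q\in Q_{X,c}\cap\Phi^{-1}(B)$. We have just shown that $\Phi_X|_Q$ has a local maximum at $q$, with value $c$. Since $X\in\t_q$, condition (B) and Lemma \ref{max} give $\Phi_X\leq c$ on all of $M$. This is impossible, as $\eta\in\Phi(M)$ and $\eta(X)>c$.
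\end{proof}

\begin{remark}
The proof uses (B) only for $X\in\Lambda$. It uses the smoothness of $Q$ only to conclude that $\Phi(Q)$ is a neighborhood of $\Phi(q)$ when $q\in Q$ and $\t_q=0$. Hence the theorem holds for every nonempty closed subset $Q$ which has this property and satisfies (B) for $X\in\Lambda$.
\end{remark}

\section{Applications}\label{appl}

\subsection{Involutions}\label{invol}

The form of the theorem that is applied to symmetric spaces in \cite{O} is the following \cite[Corollary 3.2]{O}. We verify (A) and (B) along the lines of \cite[Lemma 3.1]{O}.

\begin{cor}[Otto]
Let $M$ be connected and $\Phi$ proper as a map into a convex open set. Let $\sigma$ be a smooth involution of $M$ with $\Phi\circ\sigma=\Phi$ and $\sigma(t.p)=t^{-1}.\sigma(p)$ for all $t\in T$, $p\in M$. Then $\Phi(Q)=\Phi(M)$ for every connected component $Q$ of the fixed point set of $\sigma$.
\end{cor}
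\begin{proof}
The hypotheses pass to $T/T_0$, so we may normalize as in Remark \ref{normal}. The set $Q$ is a closed submanifold, and for $q\in Q$ the space $T_qQ$ consists of the vectors fixed by $s=D\sigma(q)$. Since $v$ and $\frac12(v+sv)\in T_qQ$ have the same image under $D\Phi(q)$, condition (A) holds.

For (B), let $X\in\t_q$ and suppose that $\Phi_X$ has no local maximum at $q$. Choose an inner product on $T_qM$ invariant under the compact group generated by $s$ and the stabilizer of $q$. By (F3) the Hessian of $\Phi_X$ at $q$ has an eigenspace $W$ with positive eigenvalue. As $\Phi_X$ is invariant under $\sigma$ and $T$, the space $W$ is stable under $s$ and under the operator $L$ by which $X$ acts on $T_qM$. The Hessian equals $\pm\omega(L\,\cdot,\cdot)$, so $L$ is injective on $W$. Moreover $sL=-Ls$. Hence, if $w\in W$ is an eigenvector of $s$, one of $w$ and $Lw$ is a nonzero vector in $W\cap T_qQ$. The Hessian of $\Phi_X|_Q$ is positive on this vector, so $\Phi_X|_Q$ has no local maximum at $q$. Now Theorem \ref{global} applies.
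\end{proof}

\subsection{Non-proper moment maps}\label{nonproper}

Otto asks in \cite[Remark 2.7]{O} when his conclusion survives without properness. Since we never need the walls to be locally finite, our proof gives a sufficient condition. The hypotheses on $\Phi$ below are of the kind studied in \cite{BOR}.

\begin{theorem}\label{open}
Let $\Phi$ be a moment map for a torus action on a connected symplectic manifold $M$. Suppose that $\Phi(M)$ is convex with nonempty interior and that $\Phi:M\rightarrow\Phi(M)$ is open. Let $Q$ be a nonempty closed submanifold satisfying (A) and (B). If $\Phi(Q)$ is closed in $\Phi(M)$, then $\Phi(Q)=\Phi(M)$.
\end{theorem}
\begin{proof}
By openness, a local maximum of $\Phi_X$ yields a local maximum of $\xi\mapsto\xi(X)$ on the convex set $P=\Phi(M)$. So Lemma \ref{max} remains true. We now follow the proof of Theorem \ref{global}. The space $P$ is locally compact, as the image of $M$ under a continuous open map, and hence so is its closed subset $E$. Write each $Q_{X,c}$ as a countable union of compact sets. Baire's theorem, applied to the images of these compact sets, again gives (\ref{baire}). The rest of the proof is unchanged.
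\end{proof}

\begin{remark}
The closedness of $\Phi(Q)$ cannot be dropped. Let $S^1$ act on the first factor of $M=T^*S^1\times\R^2$, with moment map $\Phi(\theta,v,x,y)=v$. The closed submanifold $Q=\{v=\arctan x\}$ satisfies (A) and (B), but $\Phi(Q)=(-\pi/2,\pi/2)$ while $\Phi(M)=\R$.
\end{remark}

\end{document}
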